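\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\theoremstyle{definition}
\newtheorem{myquestion}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Efficient One-Way Secret-Key Agreement from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sutter, Renes, and Renner that two layers of polar transforms turn $N$ correlated samples into a strongly secure key in $O(N\log N)$ steps. No polarization theorem is assumed. A single averaging argument yields polarization, its speed, and the uniformity over sources that the outer layer needs. For the unchanged protocol we obtain the stated bounds on reliability, secrecy, rate, and complexity whenever the inner blocks are short enough, which is also the range that the original argument supports. An independent argument of about a page obtains all four bounds for every choice of blocklengths, with a convolution in place of the outer transform.
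\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that Alice and Bob observe correlated random strings, that an eavesdropper Eve observes a third, and that Alice may send Bob one public message. If Bob is better informed than Eve, Alice and Bob can distill a secret key \cite{maurer93,ahlswede93}. Sutter, Renes, and Renner \cite{srr} showed how to do so at the optimal rate, with strong secrecy, without a shared seed, and in essentially linear time. Their protocol cuts $N=LM$ samples into $M$ blocks of length $L$. An inner polar transform of length $L$ lets Bob correct his errors, and an outer one of length $M$ removes Eve's knowledge. Their main result \cite[Theorem~7]{srr} bounds the error probability, the secrecy, the rate, and the running time. Its proof rests on the polarization theorems of Ar{\i}kan and Telatar \cite{arikan09,arikan10,arikantelatar09}.

In this paper, we prove that result from the chain rule, the Taylor series of the binary entropy, and the inequalities of Markov, Chebyshev, and Pinsker. The idea is to follow $\log\log$ of the inverse entropy deficiency along a random path through the polar transform. Up to a loss, this quantity gains one unit at every other step on average. We never show that the path converges. We only add up the losses and bound their sum in expectation.

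One point about the statement needs care. The secrecy bound in \cite{srr} has exponent $N^\beta$, for $\beta<\frac12$, and no relation between $L$ and $M$ is imposed. The proof there appeals to polarization at length $M$, which supplies only exponents $M^\alpha$ with $\alpha<\frac12$. Theorem~\ref{thm:main} below treats the unchanged protocol, and gives the stated bound whenever $N^\beta\le M^\alpha$. Theorem~\ref{thm:all} gives it for all $L$ and $M$, with a different linear map in the outer layer. Whether the unchanged protocol has exponent $N^\beta$ in the remaining range is not settled here, and the argument of \cite{srr} does not settle it either.

Section~\ref{sec:background} fixes notation, proves the polarization estimate, and reviews earlier work. Section~\ref{sec:ska} analyzes the protocol and shows that it attains the one-way secret-key rate. Section~\ref{sec:all} handles arbitrary blocklengths, and Section~\ref{sec:discussion} states the remaining question.

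\section{Background and Contributions}\label{sec:background}

\subsection{Notation and Definitions}

Logarithms are to base $2$, and blocklengths are powers of $2$. We write $[k]=\{1,\dots,k\}$ and $x^i=(x_1,\dots,x_i)$, and $x[\mathcal I]$ is the subvector indexed by $\mathcal I$. The uniform distribution is denoted by $\overline P$ and the binary entropy function by $h_2$. A \emph{step} is one arithmetic operation, as is usual for polar decoders.

A \emph{binary source} is a pair $(A,W)$ with $A\in\Z_2$ and $W$ discrete. Its \emph{entropy} is $H=H(A|W)$ and its \emph{deficiency} is $D=1-H$. Two independent copies define its \emph{minus} and \emph{plus children},
\[
(A_1+A_2,\;(W_1,W_2))\qquad\text{and}\qquad (A_2,\;(W_1,W_2,A_1+A_2)),
\]
whose deficiencies we call $D^-$ and $D^+$.

\subsection{Polarization Phenomenon}\label{sec:polarization}

The polar transform over $\Z_2$ is defined by $G_1=1$ and
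\begin{equation}\label{eq:G}
G_{2M}(a',a'')=\bigl(G_M(a'+a''),\,G_Ma''\bigr).
\end{equation}
It is invertible and takes $O(M\log M)$ steps. Let $(A^M,W^M)$ be $M=2^m$ independent copies of a binary source, and let $U^M=G_MA^M$. By \eqref{eq:G}, the first half of $U^M$ is the transform of independent copies of the minus child. Knowing it is equivalent to knowing the sums $a'+a''$, so the second half is the transform of independent copies of the plus child. By induction, the sources $(U_i,(U^{i-1},W^M))$, $i\in[M]$, are the $2^m$ descendants of $(A,W)$ in generation $m$, up to relabeling the side information. As in \cite{srr}, let
\begin{align*}
\cR^M_\epsilon(A|W)&=\{i\in[M]:H(U_i|U^{i-1},W^M)\ge1-\epsilon\},\\
\cD^M_\epsilon(A|W)&=\{i\in[M]:H(U_i|U^{i-1},W^M)\le\epsilon\}.
\end{align*}

\begin{mylem}\label{lem:step}
Every binary source satisfies
\[
D^-+D^+=2D,\qquad D^-\le2D^2,\qquad D-D^-\ge \tfrac19DH^2 .
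\]
\end{mylem}

\begin{proof}
The identity is the chain rule. For the inequalities, use the Taylor series
\[
1-h_2\!\left(\tfrac{1-b}{2}\right)=\sum_{k\ge1}a_kb^{2k},\qquad a_k=\frac{1}{(2\ln2)\,k(2k-1)},\qquad |b|\le1,
\]
in which $\sum_k a_k=1$, $a_1\ge\frac12$, and $a_k\le k^{-2}$. Let $B=\E[(-1)^A|W]$ and $\mu_k=\E B^{2k}\le\mu_1$. For the minus child, $B$ is replaced by a product of two independent copies of $B$. Hence
\[
D=\sum_ka_k\mu_k,\qquad D^-=\sum_ka_k\mu_k^2\le\mu_1D .
\]
Since $\mu_1\le D/a_1\le2D$, the first inequality follows. Next, $1-\mu_k\le\min\{1,k(1-\mu_1)\}\le\sqrt{k(1-\mu_1)}$, so
\[
H=\sum_ka_k(1-\mu_k)\le\sqrt{1-\mu_1}\,\sum_kk^{-3/2}\le3\sqrt{1-\mu_1}.
\]
Therefore $D-D^-\ge(1-\mu_1)D\ge\frac19DH^2$.
\end{proof}

\begin{myprop}\label{prop:polar}
For $0<\alpha<\frac12$ there are numbers $\rho_\alpha(M)\ge0$, tending to $0$ as $M\to\infty$, such that every binary source and every $\epsilon\ge2^{-M^\alpha}$ satisfy
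\[
|\cR^M_\epsilon(A|W)|\ge M\bigl(H(A|W)-\rho_\alpha(M)\bigr).
\]
\end{myprop}

\begin{proof}
Toss fair coins $b_0,\dots,b_{m-1}\in\{0,1\}$. Starting from $(A,W)$, pass at time $t$ to the minus child if $b_t=1$ and to the plus child otherwise. Let $D_t$ and $H_t=1-D_t$ be the deficiency and entropy at time $t$. By Lemma~\ref{lem:step}, they are martingales with values in $[0,1]$. We need a lower bound on $\Pr[D_m\le2^{-M^\alpha}]$. Put
\[
\lambda_t=\log\frac2{D_t}\in[1,\infty],\qquad \sigma=\sum_{t<m}b_t,\qquad \Lambda=\sum_{t<m}\frac1{\lambda_t}.
\]

\emph{Each step loses at most $4/\lambda_t$.} Lemma~\ref{lem:step} gives $D_{t+1}\le2D_t^{1+b_t}$, that is, $\lambda_{t+1}\ge2^{b_t}(\lambda_t-1)$. It follows that
\[
\log\lambda_{t+1}\ge\log\lambda_t+b_t-4/\lambda_t .
\]
Indeed, for $\lambda_t\ge2$ we use $\log(1-x)\ge-2x$ on $[0,\frac12]$, and for $\lambda_t<2$ the right side is negative. Summing over $t$ gives
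\begin{equation}\label{eq:path}
\log\lambda_m\ge\sigma-4\Lambda .
\end{equation}

\emph{The total loss, weighted by $H_m$, is small on average.} Fix $\theta\in(0,1)$. If $H_t/\lambda_t>\theta$, then $H_t>\theta$ and $D_t>2^{-1/\theta}$. Lemma~\ref{lem:step} then gives $|D_{t+1}-D_t|\ge\kappa:=\frac19\theta^22^{-1/\theta}$. Since $H_t/\lambda_t\le1$, in all cases
\[
H_t/\lambda_t\le\theta+\kappa^{-2}(D_{t+1}-D_t)^2 .
\]
Martingale increments are orthogonal, so $\sum_{t<m}\E(D_{t+1}-D_t)^2=\E D_m^2-D_0^2\le1$. The martingale property also gives $\E[H_m/\lambda_t]=\E[H_t/\lambda_t]$. Thus
\begin{equation}\label{eq:loss}
\E[H_m\Lambda]=\sum_{t<m}\E[H_t/\lambda_t]\le\theta m+\kappa^{-2}.
\end{equation}

\emph{Counting.} Let $\gamma=(\frac12-\alpha)/6$, and let $\mathcal G$ be the event that $\sigma\ge(\frac12-\gamma)m$ and $\Lambda\le\gamma m$. On $\mathcal G$, \eqref{eq:path} gives $\lambda_m\ge M^{\alpha+\gamma}$. For $M$ large in terms of $\alpha$ this is at least $M^\alpha+1$, and then $D_m\le2^{-M^\alpha}$. By $\E H_m=H_0$, the inequalities of Chebyshev and Markov, and \eqref{eq:loss},
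\begin{align*}
\Pr[\mathcal G]\ge\E[H_m\one_{\mathcal G}]
&\ge H_0-\Pr\bigl[\sigma<(\tfrac12-\gamma)m\bigr]-\frac{\E[H_m\Lambda]}{\gamma m}\\
&\ge H_0-\frac1{4\gamma^2m}-\frac\theta\gamma-\frac1{\kappa^2\gamma m}.
\end{align*}
The error terms do not depend on the source. Let $m\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{One-Way Secret-Key Agreement}

Alice, Bob, and Eve hold $X^N$, $Y^N$, and $Z^N$, which are $N$ independent copies of a discrete triple $(X,Y,Z)$. Following \cite{srr}, we take $X\in\Z_2$; larger alphabets are treated in Section~\ref{sec:rate}. Alice computes a key $S_A^J\in\Z_2^J$ and a public message $C^M$. From $(Y^N,C^M)$, Bob computes a key $S_B^J$. The rate is $R=J/N$. Reliability is measured by $\Pr[S_A^J\ne S_B^J]$, and secrecy by
\[
\Delta=\bigl\|P_{S_A^J,Z^N,C^M}-\overline P_{S_A^J}\times P_{Z^N,C^M}\bigr\|_1 .
\]
For finite alphabets, and if Alice may use private randomness, the best rate at which both can tend to zero is \cite{csiszar78,ahlswede93,maurer00}
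\begin{equation}\label{eq:capacity}
S_\to(X;Y|Z)=\max\;\bigl\{H(U'|Z,V')-H(U'|Y,V')\bigr\}.
\end{equation}
The maximum is over finite-valued $U',V'$ such that $V'-U'-X-(Y,Z)$ is a Markov chain. We use this formula only to identify the optimal rate.

\subsection{Previous Work and Our Contributions}

The protocol, and the passage from entropies to secrecy by the chain rule and Pinsker's inequality, are due to \cite{srr}. That proof is short because it quotes polarization, but it needs more than the version it states. The threshold must be of the form $2^{-M^\alpha}$. The $o(M)$ error must also be uniform, since it is summed over up to $L$ sources that change with $L$.

The proofs of such statements that we know have two stages. One first shows that the process comes close to an endpoint, and then that it falls quickly from there. Ar{\i}kan \cite{arikan09,arikan10} introduced the martingale and used its almost sure convergence. Ar{\i}kan and Telatar \cite{arikantelatar09} found the exponent $\frac12$ by counting the squaring steps. The simplest version of their argument known to us is Tal's \cite{tal17}. It absorbs the constant factor of each step into a small loss in the exponent, and it assumes almost sure convergence. Chou, Bloch, and Abbe \cite{chou15} treat the high-entropy set that secrecy requires. Alsan and Telatar \cite{alsan16} replaced the convergence theorem by a second-moment argument for the first stage. Quantitative two-stage analyses, with much better bounds on the gap than ours, appear in \cite{guruswami15,blasiok18a,blasiok18b}.

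We borrow the count of squaring steps, the small loss per step, and the second moment from these works. The series in Lemma~\ref{lem:step} is a standard tool in information combining \cite{boczkowski12,kumar14}. What we have not seen before is the pair \eqref{eq:path} and \eqref{eq:loss}, which merges the two stages into one expectation. As a result, Theorem~\ref{thm:main} needs no convergence theorem, stopping time, maximal inequality, bootstrapping, or Bhattacharyya parameter, and uniformity is automatic.

Other strongly secure polar schemes use several chained blocks \cite{sasoglu13} or a shared seed \cite{chou15}. Privacy amplification by universal hashing is classical \cite{ill89,bennett95}. The use of Toeplitz matrices for it, and the efficient schemes that result, are also known \cite{hayashi11,tyagi15}. Section~\ref{sec:all} follows that route. Its one extra ingredient is a concentration estimate that charges a linear public message only its entropy given $Z^N$, rather than its length, even when there is a single block. Lipschitz estimates for log-likelihoods were used in a similar way by Polyanskiy and Verd\'u \cite{polyanskiy14}.

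\section{One-Way Secret-Key Agreement Scheme}\label{sec:ska}

We recall the protocol of \cite{srr}. Let $N=LM$ and fix $\epsilon_1,\epsilon_2>0$. For a single block, put
\[
V^L=G_LX^L,\qquad \cE=\cD^L_{\epsilon_1}(X|Y),\qquad K=|\cE|,\qquad C=V^L[\cE^{\mathsf c}],
\]
and write $T=(T_{(1)},\dots,T_{(K)})=V^L[\cE]$. For each level $j\in[K]$, let
\[
W_{(j)}=(T_{(1)},\dots,T_{(j-1)},C,Z^L),\qquad \cF_{(j)}=\cR^M_{\epsilon_2}(T_{(j)}|W_{(j)}),
\]
and set $J=\sum_j|\cF_{(j)}|$. A superscript $M$ collects a variable over the $M$ blocks.

\medskip
\noindent\begin{minipage}{\textwidth}
\hrule\smallskip
\centerline{\textbf{Protocol 1:} One-way secret-key agreement \cite{srr}}
\smallskip\hrule\medskip
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\textbf{Given:} & The index sets $\cE$ and $\cF_{(1)},\dots,\cF_{(K)}$.\\
\textbf{Step 1:} & Alice applies $G_L$ to each block, publishes $C^M$, and keeps $T^M$.\\
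\textbf{Step 2:} & For each $j$ she computes $U^M_{(j)}=G_MT^M_{(j)}$. Her key $S_A^J$ lists the bits $U^M_{(j)}[\cF_{(j)}]$, ordered by $j$ and then by position.\\
\textbf{Step 3:} & In each block, Bob decides $V_1,\dots,V_L$ in order. He copies the public bits. For $i\in\cE$ he takes the likelier value given $Y^L$ and his earlier decisions.\\
\textbf{Step 4:} & Bob applies Step 2 to his estimate of $T^M$ and obtains $S_B^J$.
\end{tabular}
\medskip\hrule
\end{minipage}
\medskip

Since $(T,C)$ is an invertible function of $X^L$, the target rate can be written as
\begin{equation}\label{eq:Rstar}
R_*:=H(X|Z)-\frac1LH\bigl(V^L[\cE^{\mathsf c}]\,\big|\,Z^L\bigr)=\frac1LH(T|C,Z^L)=\frac1L\sum_{j=1}^KH(T_{(j)}|W_{(j)}).
\end{equation}
Theorem~7 of \cite{srr} asserts that, for $\beta<\frac12$, the protocol takes $O(N\log N)$ steps and satisfies
\begin{equation}\label{eq:claim}
\Pr[S_A^J\ne S_B^J]=O\bigl(M2^{-L^\beta}\bigr),\qquad
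\Delta=O\bigl(\sqrt N\,2^{-N^\beta/2}\bigr),\qquad
R=R_*-\frac{o(N)}N .
\end{equation}

\subsection{Rate, Reliability, Secrecy, and Efficiency}

\begin{mythm}\label{thm:main}
Let $0<\alpha,\beta<\frac12$, $\epsilon_1=2^{-L^\beta}/L$, and $\epsilon_2=2^{-\min\{N^\beta,M^\alpha\}}$. For all $L$ and $M$, Protocol~1 takes $O(N\log N)$ steps and satisfies
\begin{alignat*}{2}
&\textnormal{Reliability:}\quad&&\Pr[S_A^J\ne S_B^J]\le M2^{-L^\beta},\\
&\textnormal{Secrecy:}&&\Delta\le\sqrt{2N\epsilon_2},\\
&\textnormal{Rate:}&&R_*-\rho_\alpha(M)\le R\le R_*+\epsilon_2 .
\end{alignat*}
In particular, if $L\le M^\tau$ for a fixed $\tau\ge0$ with $(1+\tau)\beta<\frac12$, then the choice $\alpha=(1+\tau)\beta$ gives $\epsilon_2=2^{-N^\beta}$, and all of \eqref{eq:claim} holds.
\end{mythm}

\begin{proof}
At Bob's first wrong decision in a block, all his earlier decisions are correct. The best guess of $V_i$ from $(V^{i-1},Y^L)$ is wrong with probability at most $H(V_i|V^{i-1},Y^L)$, because $\min\{p,1-p\}\le h_2(p)$. For $i\in\cE$ this entropy is at most $\epsilon_1$. The union bound gives total error probability at most $ML\epsilon_1=M2^{-L^\beta}$.

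For secrecy, consider the key bit at position $i\in\cF_{(j)}$ of level $j$. The earlier key bits and $(Z^N,C^M)$ are functions of $(U_{(j)}^{i-1},W^M_{(j)})$. Given them, this bit therefore has entropy at least $1-\epsilon_2$. By the chain rule,
\begin{equation}\label{eq:keyentropy}
H(S_A^J|Z^N,C^M)\ge J(1-\epsilon_2).
\end{equation}
The relative entropy between the two distributions in $\Delta$ is $J-H(S_A^J|Z^N,C^M)\le N\epsilon_2$. Pinsker's inequality gives $\Delta\le\sqrt{2N\epsilon_2}$.

For the rate, apply Proposition~\ref{prop:polar} to each source $(T_{(j)},W_{(j)})$ and sum over $j$. By \eqref{eq:Rstar},
\[
J\ge NR_*-KM\rho_\alpha(M)\ge N\bigl(R_*-\rho_\alpha(M)\bigr).
\]
Conversely, the left side of \eqref{eq:keyentropy} is at most $H(T^M|Z^N,C^M)=NR_*$, so $R\le R_*+\epsilon_2$.

The transforms cost $O(ML\log L+KM\log M)=O(N\log N)$ steps. Bob's decoder follows the recursion \eqref{eq:G}, as in \cite{arikan09}. He computes the posteriors of the $L/2$ minus children in $O(L)$ steps and decodes them recursively. This gives him the sums, and he then does the same for the plus children. The cost is $O(L\log L)$ per block.

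Finally, $L\le M^\tau$ implies $N^\beta\le M^{(1+\tau)\beta}$, and it forces $M\to\infty$ as $N\to\infty$.
\end{proof}

One choice of blocklengths serves every $\beta\in(0,\frac12)$. For $L=2^{\lceil\sqrt{\log N}\,\rceil}$ and large $N$, the condition $L\le M^\tau$ holds for each $\tau>0$, and both error bounds in \eqref{eq:claim} tend to zero.

\subsection{Achieving the Secret-Key Rate}\label{sec:rate}

Theorem~\ref{thm:main} did not use the size of $\cE$. To compare $R$ with \eqref{eq:capacity} we need it, and the same averaging argument supplies it.

\begin{mycor}\label{cor:rate}
As $L,M\to\infty$, the rate in Theorem~\ref{thm:main} satisfies $R\ge H(X|Z)-H(X|Y)-o(1)$.
\end{mycor}

\begin{proof}
Since $H(C|Z^L)\le L-K$, it suffices to show that $K\ge L(1-H(X|Y))-o(L)$. For a binary source, let $\zeta=2\sum_w\sqrt{P_{A,W}(0,w)P_{A,W}(1,w)}$. We use the elementary one-step relations \cite{arikan10}
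\[
\zeta^+=\zeta^2,\qquad \zeta^-\le2\zeta,\qquad \zeta^2\le H\le\log(1+\zeta)\le2\zeta .
\]
Fix $\alpha'\in(\beta,\frac12)$. Run the proof of Proposition~\ref{prop:polar} for the source $(X,Y)$, with length $L$, exponent $\alpha'$, and three changes: $\lambda_t=\log(2/\zeta_t)$, the value $b_t=1$ selects the plus child, and the weight is $D_t$ instead of $H_t$.

Inequality \eqref{eq:path} holds because $\zeta_{t+1}\le2\zeta_t^{1+b_t}$. If $D_t/\lambda_t>\theta$, then $D_t>\theta$ and $H_t\ge\zeta_t^2>4^{-1/\theta}$. So \eqref{eq:loss} holds for the new weight, with $\kappa=\frac19\theta\,16^{-1/\theta}$. The counting step shows that a fraction at least $D_0-o(1)=1-H(X|Y)-o(1)$ of the indices have $\zeta\le2^{-L^{\alpha'}}$. For large $L$, their entropy is at most $2\cdot2^{-L^{\alpha'}}\le\epsilon_1$, so they lie in $\cE$.
\end{proof}

The rate \eqref{eq:capacity} is now reached as in \cite{srr}. Alice samples optimal $(U',V')$ from each $X$, publishes the values of $V'$, and uses $U'$ in place of $X$. If $U'$ consists of $k$ bits, the inner layer is run on the $k$ bit planes in turn, and each decoded plane joins Bob's side information \cite{sasoglu09}. Let $T$ and $C$ collect the bits of all planes. The analysis of the outer layer is unchanged, since it used only that the blocks are i.i.d.\ and that $(T,C)$ is equivalent to Alice's block. The errors and the cost grow by factors that depend only on $k$. By the chain rule, $C$ has $LH(U'|Y,V')+o(L)$ bits, so the rate is at least $S_\to(X;Y|Z)-o(1)$.

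\subsection{Code Construction}

The index sets are those of \cite{srr} and are fixed in advance. As in that paper, the bound $O(N\log N)$ does not include the cost of finding them. We know no efficient algorithm for the sets $\cF_{(j)}$.

\section{A Scheme for Arbitrary Blocklengths}\label{sec:all}

To remove the condition on $L$ and $M$, we keep the inner layer and change only the linear map of Steps 2 and 4. For a fixed string $r\in\Z_2^{KM+J-1}$, define the convolution $\varphi_r:\Z_2^{KM}\to\Z_2^J$ by
\[
\varphi_r(t)_i=\sum_jr_{i+j-1}t_j .
\]
\textbf{Protocol 2} is Protocol~1 with the key $S_A^J=\varphi_r(T^M)$. The length $J$ and the string $r$ take the place of the sets $\cF_{(j)}$ in the code construction. The protocol is still deterministic and has the same public message.

This section does not use Lemma~\ref{lem:step} or Proposition~\ref{prop:polar}. It uses McDiarmid's inequality \cite{mcdiarmid89}: if a function $f$ of $N$ independent variables changes by at most $d$ when one variable is changed, then $\Pr[f\le\E f-u]\le\exp(-2u^2/(Nd^2))$ for $u>0$.

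\subsection{Rate, Reliability, Secrecy, and Efficiency}

\begin{mythm}\label{thm:all}
Let $0<\beta<\frac12$ and $\epsilon_1=2^{-L^\beta}/L$. For all $L$ and $M$, there are $J$ and $r$ such that Protocol~2 takes $O(N\log N)$ steps and satisfies
\begin{alignat*}{2}
&\textnormal{Reliability:}\quad&&\Pr[S_A^J\ne S_B^J]\le M2^{-L^\beta},\\
&\textnormal{Secrecy:}&&\Delta=O\bigl(2^{-\sqrt N}\bigr),\\
&\textnormal{Rate:}&&R_*-10N^{-1/8}\le R\le R_* .
\end{alignat*}
The implied constants are absolute. In particular, \eqref{eq:claim} holds with no condition on $L$ and $M$.
\end{mythm}

\begin{proof}
Reliability and the cost of the inner layer are as in Theorem~\ref{thm:main}. The map $\varphi_r$ is computed in $O(N\log N)$ steps by a fast Fourier transform followed by reduction modulo $2$. Put
\[
\eta=N^{-1/8},\qquad h=NR_*=H(X^N|Z^N,C^M),\qquad J=\max\{0,\lfloor h-9\eta N\rfloor\}.
\]
This gives the rate. For secrecy we may assume $J\ge1$.

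Let $x$ and $z$ denote strings of length $N$. Write $C(x)$ and $T(x)$ for the values of $C^M$ and $T^M$; both are linear in $x$. Define the unnormalized weights
\[
q(x|z)=\prod_{i=1}^N\bigl(P_{X|Z}(x_i|z_i)+\eta\bigr),\qquad q(c|z)=\sum_{x:\,C(x)=c}q(x|z),
\]
and let
\[
f(x,z)=\log\frac{q(C(x)|z)}{q(x|z)}=\log\sum_{w:\,C(w)=0}\;\prod_{i=1}^N\frac{P_{X|Z}(x_i+w_i|z_i)+\eta}{P_{X|Z}(x_i|z_i)+\eta}.
\]
For fixed $z$, the function $2^{-f}$ is a probability distribution on each fiber of $C$. Nonnegativity of relative entropy therefore gives $\E f(X^N,Z^N)\ge h$. Every factor in the last product lies in $[\eta/2,2/\eta]$, so changing one pair $(x_i,z_i)$ changes $f$ by at most $2\log(2/\eta)$. By McDiarmid's inequality,
\begin{equation}\label{eq:conc}
\Pr[f<h-\eta N]\le\exp\Bigl(-\frac{\eta^2N}{2\log^2(2/\eta)}\Bigr)=O\bigl(2^{-\sqrt N}\bigr).
\end{equation}

Now choose $r$ uniformly. If $t\ne0$ has its last nonzero entry at $j$, then $\varphi_r(t)_i$ is $r_{i+j-1}$ plus a function of earlier entries of $r$. So $\varphi_r(t)$ is uniform. Two distinct strings with the same $C(x)$ have distinct $T(x)$, and hence receive the same key with probability $2^{-J}$.

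Fix $z$ and $c$. Let $p(x)=P_{X^N|Z^N}(x|z)$ if $C(x)=c$ and $f(x,z)\ge h-\eta N$, and let $p(x)=0$ otherwise. Then $p(x)\le2^{\eta N-h}q(c|z)$ and $\sum_xp(x)\le q(c|z)$. For $s\in\Z_2^J$, put
\[
\delta_s=\sum_xp(x)\bigl(\one\{\varphi_r(T(x))=s\}-2^{-J}\bigr).
\]
When the squares are expanded, pairs of distinct strings contribute zero on average, so
\[
\E_r\sum_s\delta_s^2\le\sum_xp(x)^2\le2^{\eta N-h}q(c|z)^2 .
\]
The Cauchy--Schwarz inequality gives
\[
\E_r\sum_s|\delta_s|\le2^{(J+\eta N-h)/2}q(c|z)\le2^{-4\eta N}q(c|z).
\]
Sum over $c$, using $\sum_cq(c|z)=(1+2\eta)^N\le2^{3\eta N}$, and average over $z$. The pairs $(x,z)$ with $f<h-\eta N$ add at most twice their probability to $\Delta$. Thus
\[
\E_r\Delta\le2^{-\eta N}+2\Pr[f<h-\eta N].
\]
By \eqref{eq:conc}, some fixed $r$ has $\Delta=O(2^{-\sqrt N})$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Secrecy Exponent of the Outer Polar Layer}

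The two theorems leave one case of the statement in \cite{srr} open.

\begin{myquestion}
Does the unchanged Protocol~1 satisfy \eqref{eq:claim} when $N^\beta\ge M^{1/2-o(1)}$, for instance when $L=M$ and $\frac14\le\beta<\frac12$?
\end{myquestion}

A sharper analysis of the outer transform alone cannot go beyond the exponent $\frac12$. In the proof of Lemma~\ref{lem:step}, Jensen's inequality gives $D^-\ge D^2$, and we also have $D^+\ge D$. Hence $D_m\ge D_0^{2^\sigma}$. For a fixed source with $D_0>0$ and any $\alpha>\frac12$, only $o(M)$ indices therefore reach deficiency $2^{-M^\alpha}$. A positive answer for $L=M$ and $\beta>\frac14$ would require the sources $(T_{(j)},W_{(j)})$ to be strongly polarized before the outer transform acts. Proposition~\ref{prop:polar} does not give this, because $W_{(j)}$ contains public bits that come after $T_{(j)}$ in the decoding order.

\subsection{Conclusion}

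The main theorem of \cite{srr} follows from a one-step entropy estimate and one averaging argument, in the range of blocklengths that its original proof supports. With a convolution as the outer map, the same guarantees hold for all blocklengths. Our bound on $\rho_\alpha(M)$ tends to zero slowly, so the finer analyses of \cite{guruswami15,blasiok18b} remain preferable at finite length. We have not revisited the private channel coding scheme that \cite{srr} derives from key agreement.

\end{document}
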